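# Optimal refrigeration of a quantum bath: when the unattainability principle fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest cooling power that any quantum refrigerator can draw from a bosonic bath through a given contact is expressed by an exact variational formula, valid at every temperature and coupling strength. For a bath with mode density $\omega^{d-1}$ and squared couplings $\omega^\gamma$, it gives the optimal cooling law $dT/dt\propto-T^{\max(\gamma,\,2-d)}$. Absolute zero is therefore reached in finite time per unit volume exactly when $\gamma<1$ and $d>1$. No machine achieves the constant cooling rate that weak-coupling theory predicts for magnons. The optimal rate scales as $T^{1/2}$, which still violates the unattainability principle, and a single driven qubit attains this scaling in its exact dynamics.

*Introduction.* Nernst's unattainability principle [1] is often tested in the following form. A macroscopic bath of heat capacity $c_V$ loses heat to a refrigerator at a rate $J$, and one asks whether the solution of $c_V\,dT/dt=-J$ can reach zero in finite time. Kolář, Gelbwaser-Klimovsky, Alicki and Kurizki [2] found from a second-order master equation that a modulated qubit gives $dT/dt\propto-T^\gamma$. This violates the principle for $\gamma<1$, notably for magnons. Other weakly coupled machines give the same exponent [3].

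Freitas and Paz [4] then solved periodically driven oscillator networks exactly. They found that the drive creates pairs of bath excitations, an effect missed at second order (see also [5]), and concluded that this heating restores the principle in general. Other known bounds do not decide between these conclusions. They concern the purification of a finite system with finite resources [6], noninteracting scattering [7,8], or undriven junctions [9]. Three questions remain. (i) What is the largest cooling power over *all* refrigerators? (ii) For which baths does it permit cooling to $T=0$ in finite time? (iii) Can one qubit do so when all orders in the coupling are kept?

Here we answer these questions without Born, Markov or rotating-wave approximations. The weak-coupling exponent is *optimal* for super-Ohmic baths and *impossible* for sub-Ohmic ones. Pair creation can be avoided in both cases, so it does not enforce the third law.

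*Model and analysis.* We set $\hbar=k_B=1$ and take the bandwidth of the cold bath as the unit of energy. The Hamiltonian is

$$H(t)=H_M(t)+XB+H_B,\qquad H_B=\sum_k\omega_ka_k^\dagger a_k,\qquad B=\sum_kg_k(a_k+a_k^\dagger).\tag{1}$$

The machine $M$ includes the working medium, hot baths, ancillas and feedback controllers. Its Hamiltonian, initial state and Hermitian contact operator $X$ are arbitrary, and $X$ may depend on time. The cold bath starts at temperature $T$, uncorrelated with $M$. Its coupling spectrum is

$$G(\omega)=2\pi\sum_kg_k^2\,\delta(\omega-\omega_k)=\omega^s\eta(\omega),\qquad s=\gamma+d-1>0.\tag{2}$$

We extend $G$ as an odd function and $\eta$ as an even one. We assume that $\eta$ vanishes outside $[-1,1]$, has an integrable Fourier transform, and has $\eta_0=\eta(0)>0$. Square-root van Hove singularities are allowed. With $n(\omega)=1/(e^{\omega/T}-1)$, the thermal spectrum is $G_T=G\,(n+1)\ge0$.

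The strength of the contact is fixed by requiring, in the Heisenberg picture,

$$\frac1t\int_0^t\langle X(u)^2\rangle\,du\le1.\tag{3}$$

The contact $X=\sigma_x$ of Ref. [2] satisfies this with equality. The extracted heat is $Q=\langle H_B\rangle_0-\langle H_B\rangle_t$, and the optimal cooling power is

$$P(T)=\lim_{t\to\infty}\ \sup_{\text{machines}}\ Q/t.$$

For every machine and every $t$ (Suppl. A),

$$\frac Qt=\int\frac{d\omega}{2\pi}\,w(\omega)S_t(\omega),\qquad w(\omega)=\omega G_T(-\omega),\tag{4}$$

where $S_t(\omega)=t^{-1}\int_0^t\!\int_0^te^{i\omega(u-v)}\langle X(u)X(v)\rangle\,du\,dv\ge0$. This is a finite-time Meir–Wingreen formula [10]. It has the form of the weak-coupling overlap formula [11], but contains the exact spectrum of $X$.

The problem is to find which spectra a machine can produce. Call $\chi(\omega)=\int_0^\infty R(u)e^{i\omega u}du$ a *causal response* if $R$ is real, bounded and integrable. Writing $x_+=\max(x,0)$, define

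$$A=2\,\mathrm{Im}\chi-G|\chi|^2,\qquad S_\chi=G_T|\chi|^2+A_+,\qquad \mathcal M[\chi]=\int\frac{d\omega}{2\pi}S_\chi.\tag{5}$$

The first term of $S_\chi$ is the motion driven by the bath. The second is the least added noise that preserves commutators, as in the theory of linear amplifiers [12]. Insert $S_\chi$ in Eq. (4). The first term gives an odd integrand and drops out. In terms of the reflection amplitude $r=1+iG\chi$, which obeys $1-|r|^2=GA$, the second gives

$$J[\chi]=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\Big[n\,(1-|r|^2)_+-(n+1)(|r|^2-1)_+\Big].\tag{6}$$

**Theorem 1.** *For every $T>0$ the limit $P(T)$ exists, and*

$$P(T)=\sup\{J[\chi]:\ \chi\text{ a causal response},\ \mathcal M[\chi]\le1\}.\tag{7}$$

*The value is unchanged if the machine must start in a Gibbs state at a prescribed temperature $T_H>0$.*

The proof is in Suppl. A and B. It shows that nonlinearity gives no advantage, as in classical work extraction from Gaussian noise [13]. Equations (3), (4), (6) and (7) give two ceilings:

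$$P(T)\le W(T)\equiv\max_{\omega>0}\,\omega G(\omega)n(\omega),\qquad P(T)\le\frac{\pi T^2}{12}.\tag{8}$$

The first is the golden-rule power of an ideal ground-state qubit. It is a sum-rule bound in the spirit of Ref. [9]. The second is Pendry's single-channel value [7]. At low temperature $W\simeq\eta_0a_sT^{s+1}$, where $a_s=\max_y y^{s+1}/(e^y-1)$ is attained at a point $y_0$.

To approach these ceilings with simple machines, we couple the working medium to a hot bath through

$$D(t)=\sum_jh_j\big(d_je^{i\Omega t}+d_j^\dagger e^{-i\Omega t}\big).\tag{9}$$

This is a frequency-converting drive, like that of Ref. [3]. The hot modes have temperature $T_H$ and frequencies $\Omega+\omega_j$ with $\omega_j>0$. We write $G_D(\omega)=2\pi\sum_jh_j^2\delta(\omega-\omega_j)$. The hot occupancies $\nu(\omega)$ are at most $\nu_0=1/(e^{\Omega/T_H}-1)$.

*Temperature scaling of the optimal cooling rate.* The smaller of the two ceilings always gives the right exponent (Suppl. C).

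**Theorem 2.** *As $T\to0$,*

$$\begin{aligned}
s>1:&\quad P=(1+o(1))\,\eta_0a_sT^{s+1},\\
s=1:&\quad cT^2\le P\le\pi T^2/12\quad\text{for some }c>0,\\
s<1:&\quad\big[\sin^2(\pi s/2)-o(1)\big]\,\pi T^2/12\le P\le\pi T^2/12.
\end{aligned}\tag{10}$$

*In each case a fixed fraction of $P$ is obtained by one harmonic oscillator coupled to a hot bath through Eq. (9), with $T_H$ and $\Omega$ independent of $T$.*

A qubit is not exactly solvable, but its exact current can be bounded from below (Suppl. D).

**Theorem 3.** *Consider $H=\frac\Delta2\sigma_z+\sigma_x[\lambda B+D(t)]+H_B+H_D$, where $H_D$ is the free Hamiltonian of the hot bath. Take $G_D=\kappa\lambda^2G$ and $\Omega=(s+2)T_H\ln(1/T)$, and let*

$$\lambda^2=1\ \ (s>1),\qquad\lambda^2=1/\ln(1/T)\ \ (s=1),\qquad\lambda^2=\mu T^{1-s}\ \ (s<1).$$

*For every $\epsilon>0$ there are constants $\kappa,\mu>0$ and a splitting $\Delta$ of order $T$ such that, for all small $T$,*

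$$\liminf_{t\to\infty}Q/t\ge(1-\epsilon)\,\lambda^2W(T).\tag{11}$$

Thus one permanently coupled qubit is asymptotically optimal among all machines for $s>1$, however strong the coupling $\eta$. It achieves the optimal order $T^2$ for $s<1$, and is within a logarithm of it at $s=1$.

To turn power into a cooling rate, we make the assumption of Refs. [2–4]: the bath is macroscopic and stays thermal while its temperature slowly falls. Its heat capacity is $c_V\propto VT^d$, where $V$ is the volume. The machine is retuned as $T$ changes. The fastest cooling obeys $c_V\,dT/dt=-P(T)$, so Theorem 2 gives, up to constant factors,

$$\boxed{\ \frac{dT}{dt}\asymp-\frac{T^\zeta}{V},\qquad\zeta=\max(\gamma,\,2-d).\ }\tag{12}$$

The integral $\int_0 dT/T^\zeta$ converges exactly when $\zeta<1$. Hence *the cooling time per unit volume stays bounded as the target temperature tends to zero if and only if $\gamma<1$ and $d>1$.* In that case the qubit of Theorem 3 suffices, since a logarithm does not affect convergence. Four cases are of interest.

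i) *Acoustic phonons* have $d=3$ and $\gamma=1$, so $\zeta=1$. No machine cools them faster than exponentially.

ii) *Fractons* have $d\approx4/3$ [14], so $\zeta\approx\max(\gamma,2/3)$. For the value $\gamma=3/4$ used in Ref. [2], the finite-time law found there survives to all orders and is optimal.

iii) *Gapless magnons* in three dimensions have $d=3/2$ and $\gamma=0$, so $s=1/2$. The weak-coupling current, proportional to $T^{3/2}$, exceeds $\pi T^2/12$ at low $T$. A constant cooling rate is therefore impossible. The optimal power lies asymptotically between $\pi T^2/24$ and $\pi T^2/12$, which gives $T\asymp(t_0-t)^2$. To leading order in a low initial temperature $T_i$, the shortest cooling time satisfies

$$\frac{24}\pi\,\frac{c_V(T_i)}{T_i}\le t_0\le\frac{48}\pi\,\frac{c_V(T_i)}{T_i},$$

whatever the coupling strength.

iv) *Baths with $d\le1$* obey the principle for every admissible $\gamma$. This includes values $\gamma<1$, for which weak-coupling theory predicts a violation.

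*Discussion.* Equation (12) replaces a second-order estimate for particular machines by an exponent that is both attainable and optimal over all machines with a contact of the form (1)–(3). Its crossover, $\gamma=2-d$, is the line noted in Ref. [3] as the threshold for an interacting ground state. Our arguments do not need such a state.

The result does not contradict the calculation of Ref. [4] for networks with a modulated potential. It shows that the general conclusion drawn from that calculation fails. With the drive (9), the Hamiltonian is static in a rotating frame in which every bath frequency is positive, so there is no steady creation of pairs. Each transferred quantum costs work $\Omega$. For the oscillator of Theorem 2, the total work is of order $\Omega\int c_V\,dT/T$, which is finite per unit volume.

Equation (12) concerns the thermodynamic limit, taken before $T\to0$. It does not say that a finite sample reaches its ground state, and so it is compatible with Ref. [6]. Theorems 1–3 do not use the assumption that the bath rethermalizes. We have not determined the exact prefactor for $s\le1$, nor whether the qubit's logarithmic loss at $s=1$ is necessary.

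## Supplementary A: Exact heat formula and the upper bound

**Vacuum representation.** Purify the machine, and purify the bath with an uncoupled copy $\tilde a_k$ [15]. Write

$$a_k=\sqrt{n_k+1}\,b_k+\sqrt{n_k}\,b_{-k}^\dagger,\qquad\tilde a_k=\sqrt{n_k+1}\,b_{-k}+\sqrt{n_k}\,b_k^\dagger,$$

and assign the frequency $-\omega_k$ to $b_{-k}$. The initial vector $\Psi$ is annihilated by all the $b$'s. Keeping only the modes that couple to the machine,

$$B=\int d\omega\,f(\omega)\,[b(\omega)+b^\dagger(\omega)],\qquad f^2=\frac{G_T}{2\pi},\qquad L\equiv H_B-\tilde H_B=\int d\omega\,\omega\,b^\dagger b.$$

The Heisenberg equation of the field gives

$$e^{i\omega u}b(\omega,u)=b(\omega)-if(\omega)\int_0^ue^{i\omega v}X(v)\,dv.\tag{A1}$$

Hence $\|b(\omega,t)\Psi\|^2=tf^2S_t(-\omega)$. Since $\tilde H_B$ is conserved, $Q=-\langle L\rangle_t$, which is Eq. (4). Parseval's identity and Eq. (3) give $\int S_t\,d\omega\le2\pi$. Note that $w$ is continuous, has compact support, and vanishes wherever $G$ does.

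**Two constraints on $S_t$.** For any machine define

$$\chi_t(\omega)=\frac it\int_0^tdu\int_0^udv\,e^{i\omega(u-v)}\langle[X(u),X(v)]\rangle.$$

Its kernel is real, supported in $[0,t]$ and bounded by 2, so $\chi_t$ is a causal response. The definitions give the first constraint,

$$S_t(\omega)-S_t(-\omega)=2\,\mathrm{Im}\chi_t(\omega).\tag{A2}$$

For the second, note that $X(u)$ commutes with $b(\omega,u)$. Take the expectation of this vanishing commutator and use Eq. (A1):

$$\langle b(\omega)X(u)\rangle=-if\int_0^ue^{i\omega v}\langle[X(u),X(v)]\rangle\,dv.$$

It follows that $\int_0^te^{-i\omega u}\langle b(\omega)X(u)\rangle\,du=-tf\chi_t^*(\omega)$.

Let $k$ be continuous and supported in $[0,\ell]$, and put $\varphi(\omega)=|\int k(v)e^{-i\omega v}dv|^2$. Set $X=0$ outside $[0,t]$ and let $Y=k*X$. The Cauchy–Schwarz inequality on $[0,t+\ell]$ gives

$$t^2\varphi f^2|\chi_t|^2\le(t+\ell)\int du\,|\langle b(\omega)Y(u)\rangle|^2.$$

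Integrate this over $\omega$. Bessel's inequality gives $\int d\omega\,|\langle b(\omega)Y(u)\rangle|^2\le\|Y(u)\Psi\|^2$. Parseval's identity gives $\int du\,\|Y(u)\Psi\|^2=t\int\varphi S_t\,d\omega/2\pi$. Therefore

$$\int\varphi\,G_T|\chi_t|^2\,d\omega\le(1+\ell/t)\int\varphi\,S_t\,d\omega.\tag{A3}$$

Taking $Y=X$ gives the same inequality with $\varphi=1$ and $\ell=0$.

**Long-time limit.** Take any sequence of machines with $t\to\infty$, and let $G_+(\omega)=G_T(\omega)+G_T(-\omega)$. Since $|\chi_t|$ is even, Eq. (A3) bounds $\chi_t$ in $\mathcal H=L^2(G_+d\omega)$. Along a subsequence, $\chi_t\to\chi$ weakly in $\mathcal H$. Also $S_t\,d\omega$ converges, against continuous functions vanishing at infinity, to a measure $S$ of mass at most $2\pi$.

The functions $\varphi$ are uniformly dense among the nonnegative functions of that class. Weak lower semicontinuity in Eq. (A3) therefore gives $S\ge G_T|\chi|^2d\omega$. On the open set $O=\{G\ne0\}$, Eq. (A2) also passes to the limit. Applying the inequality at both $\omega$ and $-\omega$, we find on $O$

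$$S\ge\max\big\{G_T(\omega)|\chi|^2,\ G_T(-\omega)|\chi|^2+2\,\mathrm{Im}\chi\big\}\,d\omega=S_\chi\,d\omega.\tag{A4}$$

The excess $S-S_\chi d\omega$ is even on $O$, and $w(\omega)+w(-\omega)=-\omega G\le0$. Hence $\lim Q/t\le J[\chi]$.

It remains to approximate $\chi$ by admissible causal responses. By Mazur's lemma, convex combinations $\chi_j$ of ever later terms of the subsequence converge to $\chi$ in norm. The same combinations $S_j$ of the spectra converge to $S$ and obey Eq. (A2). In particular $(2\,\mathrm{Im}\chi_j)_+\le S_j$, so $S_{\chi_j}\le G_+|\chi_j|^2+S_j$.

Let $0\le\varphi\le1$ now be continuous with compact support in $O$. Splitting the integral with $\varphi$ and $1-\varphi$ gives

$$\limsup_j2\pi\mathcal M[\chi_j]\le\int\varphi S_\chi\,d\omega+\int(1-\varphi)G_+|\chi|^2d\omega+2\pi-\int\varphi\,dS.$$

Use Eq. (A4) and let $\varphi$ increase to 1 on $O$. This gives $\limsup_j\mathcal M[\chi_j]\le1$.

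The maximum in Eq. (A4) shows that $\mathcal M$ is convex, and $\mathcal M[0]=0$. So for $0<\theta<1$, the response $\theta\chi_j$ is admissible for large $j$. The functional $J[\chi]=\int wA_+\,d\omega/2\pi$ is continuous on $\mathcal H$, because $w^2/G_+$ is integrable and $|wG|\le CG_+$. Letting $j\to\infty$ and then $\theta\to1$ proves the upper bound in Theorem 1. ∎

## Supplementary B: Machines that attain the bound

By scaling $\chi\to\theta\chi$, it suffices to treat $\mathcal M[\chi]<1$. Let $B_0(u)$ be the free bath field. Let $\Sigma(u)=i[B_0(u),B_0(0)]$ for $u>0$, and zero otherwise.

Regard $R$ and $\Sigma$ as convolution operators on $L^2(\mathbb R)$. Then $K=\Sigma-\Sigma^{\mathsf T}$ is bounded, with Fourier multiplier $iG$. Let $p$ project onto $[0,t]$, and set $R_t=pRp$, $\Sigma_t=p\Sigma p$ and $E=pR(1-p)$.

**The noise.** Any positive kernel of finite trace is the correlation function of a Hermitian field that is linear in ground-state oscillators. We use this to build a field $N=N_1+N_2$ on $[0,t]$ with commutator kernel

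$$i[N,N]=R_t-R_t^{\mathsf T}-R_tKR_t^{\mathsf T}.\tag{B1}$$

Let $N_1$ be stationary with spectrum $A_+$. Since $A$ is odd, $i[N_1,N_1]$ has multiplier $iA$, and so equals $R-R^{\mathsf T}-RKR^{\mathsf T}$. The part of Eq. (B1) still missing is the real antisymmetric operator

$$F=pRKR^{\mathsf T}p-R_tKR_t^{\mathsf T}=EKR^{\mathsf T}p+R_tKE^{\mathsf T}.$$

The squared Hilbert–Schmidt norm of $E$ is $\int\min(u,t)R(u)^2du=o(t)$. Those of $R_t$ and $R^{\mathsf T}p$ are $O(t)$. Hence $\mathrm{Tr}|F|=o(t)$. Take $N_2$ independent of $N_1$, with correlation kernel $(|F|-iF)/2\ge0$. Then Eq. (B1) holds, and $\int_0^t\langle N_2^2\rangle\,du=o(t)$.

**The machine.** The Volterra operator $1+R_t\Sigma_t$ has a causal inverse $Z$. Define the machine by the interaction-picture Hamiltonian $X_0(u)B_0(u)$, where $X_0=ZN$. Equation (B1) gives $i[X_0,X_0]=R_0-R_0^{\mathsf T}$, where $R_0=ZR_t$ is causal.

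All commutators are c-numbers, so the Heisenberg equations are $X=X_0-R_0B$ and $B=B_0-\Sigma_tX$. Since $1-R_0\Sigma_t=Z$, their solution is

$$X=N-R_tB_0=(N_1-RB_0)+N_2+EB_0.$$

The bracket is stationary with spectrum $S_\chi$. The last term obeys

$$\int_0^t\langle(EB_0)^2\rangle\,du\le\langle B_0^2\rangle\int_0^t\Big(\int_u^\infty|R|\Big)^2du=o(t).$$

Thus Eq. (3) holds for large $t$, and Eq. (4) gives $Q/t\to J[\chi]$.

Finally, give the oscillators a common frequency $\Omega$, compensate their free rotation in the coupling, and start them at temperature $T_H$. The correlation kernel of $N$ increases by $\nu_0$ times the sum of itself and its transpose. Both $\mathcal M$ and $J$ change by $O(\nu_0)$, which vanishes as $\Omega\to\infty$. This completes Theorem 1. ∎

## Supplementary C: The oscillator at low temperature

The upper bounds in Theorem 2 are Eq. (8). We prove the lower bounds. Below, $C$ denotes constants independent of $T$, and $s'=\min(s,5/4)$.

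**Bath response.** Let $\|\cdot\|_{\mathcal W}$ denote the $L^1$ norm of the inverse Fourier transform. This norm is submultiplicative and invariant under dilations. A dyadic decomposition shows that it is finite for

- $|y|^a$ and $\mathrm{sgn}(y)|y|^a$ times a smooth cutoff, when $a>0$;
- $\mathrm{sgn}(y)|y|^a/(1+y^2)$, when $0<a<2$.

Therefore $\Sigma$ is integrable. Writing $G=\mathrm{sgn}(\omega)|\omega|^{s'}\cdot|\omega|^{s-s'}\eta$ also gives

$$T\,\|G/(\omega^2+T^2)\|_{\mathcal W}\le CT^{s'-1}.\tag{C1}$$

Let $\hat\Sigma$ be the Fourier transform of $\Sigma$, and put $\tilde\Sigma(\omega)=\hat\Sigma(\omega)-\hat\Sigma(0)$. For $s<2$ and $\omega\to0^+$,

$$\tilde\Sigma(\omega)=\frac{\omega^s}\pi\int_0^\infty\frac{\eta(\omega y)\,y^{s-1}\,dy}{y^2-1-i0}=\frac{\eta_0\omega^s}2\Big(i-\cot\frac{\pi s}2\Big)+o(\omega^s).\tag{C2}$$

Away from $y=1$, the limit follows by dominated convergence. Near $y=1$, the error is bounded by the $\mathcal W$ norm of $\eta(\omega y)-\eta_0$ times a smooth cutoff. This tends to zero by continuity of translations in $L^1$. The same argument with exponent $s'$, together with the boundedness of $\hat\Sigma$, gives $|\tilde\Sigma|\le C|\omega|^{s'}$ for all $s$ and $\omega$.

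**Exact current.** Let $X$ be the position of an oscillator of mass $m$, coupled to $B+D(t)$. Take its spring constant to be $k+\hat\Sigma(0)+\hat\Sigma_D(0)$ with $k>0$, where the subscript $D$ refers to the hot bath in the rotating frame. Its response is given by

$$\frac1{\chi(z)}=k-mz^2-\tilde\Sigma(z)-\tilde\Sigma_D(z)=k-z^2\Big[m+\frac1\pi\int_0^\infty\frac{(G+G_D)\,d\omega}{\omega(\omega^2-z^2)}\Big].$$

This expression has nonzero imaginary part when $z^2$ is not real, and is positive when $z^2\le0$. It has no real zero if $G_D>0$ for all $\omega>0$, as will be the case.

The Paley–Wiener lemma states that if a nonzero constant plus the transform of an $L^1(0,\infty)$ function has no zero in the closed upper half-plane, then its reciprocal has the same form. Applied to $1/[(z+i)^2\chi]$, it shows that $\chi$ is a causal response.

The solution of the Langevin equation is $X=-R*(B_0+D_0)$, up to transients whose time-averaged square vanishes. Equation (4) then gives a current of the usual Landauer form [16],

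$$J=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,GG_D|\chi|^2\,(n-\nu).\tag{C3}$$

We have $2\,\mathrm{Im}\chi=(G+G_D)|\chi|^2$. Rotating the contour gives $\int_0^\infty\mathrm{Im}\chi\,d\omega=\int_0^\infty\chi(i\omega)\,d\omega\le\pi/(2\sqrt{km})$. The stationary mean square therefore obeys

$$\langle X^2\rangle\le\frac{1+2\nu_0}{2\sqrt{km}}+\frac1\pi\int_0^\infty Gn|\chi|^2\,d\omega.\tag{C4}$$

**Scaling.** Put $a=\min(s,1)$. For fixed positive $k_0,m_0,\delta,\epsilon$, choose

$$k=T^ak_0,\qquad m=T^{a-2}m_0,\qquad G_D(Ty)=T^ag(y),\qquad g(y)=\delta\,y^ae^{-\epsilon y^2}.$$

By Eq. (C2), $T^a\chi(Ty)$ converges locally uniformly to a function $\chi_0(y)$. The cold bath contributes $-\frac12\eta_0y^s(i-\cot\frac{\pi s}2)$ to $1/\chi_0$ if $s\le1$, and nothing if $s>1$. The limit $1/\chi_0$ has no real zero, and the mass term dominates at large $y$ uniformly in $T$. So $|T^a\chi(Ty)|\le C/(1+y^2)$, and dominated convergence gives

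$$\frac J{T^{2+s-a}}\to\int_0^\infty\frac{dy}{2\pi}\,\eta_0\,y^{s+1}g|\chi_0|^2\Big(\frac1{e^y-1}-\nu_0\Big).\tag{C5}$$

Here $2+s-a=\max(s+1,2)$. The limit is positive for a fixed, sufficiently large $\Omega$. It remains to satisfy Eq. (3) and to optimize.

*Case $s>1$.* The second term of Eq. (C4) tends to zero, so $2\sqrt{k_0m_0}>1+2\nu_0$ suffices. Take $k_0/m_0=y_0^2$. As $\delta\to0$, the function $g|\chi_0|^2=2\,\mathrm{Im}\chi_0$ concentrates at $y_0$ with weight $\pi/\sqrt{k_0m_0}$. Letting $\nu_0\to0$ and $2\sqrt{k_0m_0}\to1$, Eq. (C5) approaches $\eta_0a_s$.

*Case $s=1$.* Multiply $k_0$, $m_0$ and $\delta$ by a large common constant. Both terms of Eq. (C4) then become small, and Eq. (C5) gives $J\ge cT^2$.

*Case $s<1$.* Equation (C4) is $O(T^{1-s})$ for any fixed parameters. Take $\delta=\eta_0$, and let $\nu_0\to0$ and then $k_0,m_0,\epsilon\to0$. Applying Eq. (C2) to both baths gives $\eta_0y^sg|\chi_0|^2\to\sin^2(\pi s/2)$. Fatou's lemma gives the last line of Eq. (10). ∎

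## Supplementary D: The qubit at arbitrary coupling

The proof has two parts. We first show that the qubit keeps oscillating at $\omega_0=y_0T$ at arbitrarily late times. Energy conservation then shows that it emits mostly into the hot bath.

Fix $\kappa$ and let $\mu\le1$. Constants may depend on $\kappa$, but not on $T$, $\mu$ or time. The small parameter is $\xi=\lambda^2T^{s'-1}$. It equals $\mu$ for $s<1$, and tends to zero with $T$ otherwise.

**Polaron frame.** Pass to the rotating frame of the hot bath, and use the vacuum representation for both baths. The qubit then couples to a single field with spectrum $\Gamma=2\pi f^2$, supported in $[-1,1]$, where

$$\Gamma(\omega)-\Gamma(-\omega)=(1+\kappa)\lambda^2G(\omega),\qquad\Gamma(\omega)\le C\lambda^2|\omega|^{s-1}(|\omega|+T).$$

Define $h=f\omega/(\omega^2+T^2)$ and $q=fT/(\omega^2+T^2)$, so that $f=\omega h+Tq$. We have $h^2\le C\lambda^2(|\omega|+T)^{s-2}$, and the same bound holds with $s'$ in place of $s$. With the stated choices of $\lambda$, direct integration gives

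$$\|h\|\le C,\qquad\|q\|^2\le C\xi,\qquad T\int h^4\,d\omega\le C\xi^2.\tag{D1}$$

Introduce the free fields

$$\Pi(v)=\int d\omega\,ihe^{i\omega v}b^\dagger+\text{h.c.},\qquad\Phi(v)=\int d\omega\,qe^{i\omega v}b^\dagger+\text{h.c.}$$

Apply the partial polaron transformation $\mathcal U=e^{-i\sigma_x\Pi(0)}$ [17], which leaves $\sigma_x$ unchanged. In the interaction picture of the field, the Hamiltonian becomes, up to a constant,

$$\mathcal V(v)=T\sigma_x\Phi(v)+\tfrac\Delta2\,e^{-2i\sigma_x\Pi(v)}\sigma_z.$$

Choose $\Delta=\omega_0e^{2\|h\|^2}$, which is of order $T$. The vacuum average of $\mathcal V$ is then $\mathcal V_0=\omega_0\sigma_z/2$. Let $U$ be the propagator of $\mathcal V$, and let $\Psi_t=U(t,0)\,\mathcal U\Psi$.

**The field at late times.** Let $\Lambda(u)$ be the largest modulus of the commutators among $\Phi$ and $\Pi$ at time separation $u$. Each commutator is the inverse Fourier transform of $(1+\kappa)\lambda^2G/(\omega^2+T^2)^2$ multiplied by $\omega^2$, $\pm i\omega T$ or $T^2$. Equation (C1) therefore gives

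$$T\int\Lambda(u)\,du\le C\xi.\tag{D2}$$

The Riemann–Lebesgue lemma gives $\Lambda(u)\to0$ as $u\to\infty$.

Let $F$ be $\Phi(v)$ or $\Pi(v)$ with $v\ge t$. Then $\|[\mathcal V(v'),F]\|\le CT\Lambda(v-v')$, and $\|\mathcal U^\dagger F\mathcal U-F\|\le\Lambda(v)$. Integrating the Heisenberg equation over $0\le v'\le t$ gives, for all sufficiently large $t$,

$$\|\mathcal U^\dagger U(t,0)^\dagger F\,U(t,0)\,\mathcal U-F\|\le C\xi.\tag{D3}$$

The same estimate holds for $e^{\pm2iF}$, since $\|e^{iF'}-e^{iF}\|\le\|F'-F\|$ for Hermitian operators. Equations (D1) and (D3) give $\|\Phi(v)\Psi_t\|\le C\sqrt\xi$.

Put $Y_\pm(v)=e^{\pm2i\Pi(v)}-e^{-2\|h\|^2}$ and $c(u)=\int h^2e^{-i\omega u}d\omega$. In the vacuum,

$$|\langle Y_\pm(v)^\dagger Y_\pm(v')\rangle|=e^{-4\|h\|^2}\,|e^{4c(v-v')}-1|\le4|c(v-v')|.$$

By Eq. (D3), the value in $\Psi_t$ differs from the vacuum value by at most $C\xi$.

Fix $\ell>0$. The Cauchy–Schwarz inequality, Plancherel's theorem and Eq. (D1) give $T\int_0^{\ell/T}|c|\,du\le C_\ell\xi$. Define $I_\pm(v)=T\int_t^vY_\pm(v')\Psi_t\,dv'$. For $t\le v\le t+\ell/T$ we obtain

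$$\|I_\pm(v)\|+\|\Phi(v)I_\pm(v)\|\le C_\ell\sqrt\xi.\tag{D4}$$

For the second term, commute $\Phi(v)$ through $Y_\pm(v')$. The commutator has norm at most $2\Lambda(v-v')$, which Eq. (D2) controls.

**Oscillation of the qubit.** Let $\psi$ be $\Psi_t$ or $\sigma_x\Psi_t$, and let $0\le u\le\ell/T$. Duhamel's formula reads

$$[U(t+u,t)-e^{-i\mathcal V_0u}]\psi=-i\int_t^{t+u}U(t+u,v)\,[\mathcal V(v)-\mathcal V_0]\,e^{-i\mathcal V_0(v-t)}\psi\,dv,$$

where

$$\mathcal V-\mathcal V_0=T\sigma_x\Phi+\tfrac\Delta4\sum_\pm(1\mp\sigma_x)\sigma_zY_\pm.$$

Qubit matrices commute with the fields, so the $\Phi$ term contributes at most $C_\ell\sqrt\xi$. Integrate the $Y_\pm$ terms by parts, using $I_\pm$. The derivatives of the two propagators bring down $\mathcal V(v)$ and $\mathcal V_0$. By Eq. (D4), these terms and the boundary term also contribute at most $C_\ell\sqrt\xi$.

The correlation function is the inner product of $U(t+u,t)\Psi_t$ with $\sigma_xU(t+u,t)\sigma_x\Psi_t$. Replacing both propagators by $e^{-i\mathcal V_0u}$ gives

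$$\mathrm{Re}\,\langle\sigma_x(t+u)\sigma_x(t)\rangle=\cos\omega_0u+O(C_\ell\sqrt\xi),\tag{D5}$$

uniformly for large $t$.

Let $\rho$ be any limit point, as $t\to\infty$, of the measures $S_t\,d\omega/2\pi$ formed with $\sigma_x$. These measures are tight, because $\|\dot\sigma_x\|\le\Delta$, so $\rho$ is a probability measure. Equation (D5) gives its cosine transform. By Lévy's continuity theorem, the distribution of $|\omega|/T$ under $\rho$ concentrates at $y_0$ as $\xi\to0$. Also $w(T|y|)/T^{s+1}$ converges uniformly to $\eta_0|y|^{s+1}/(e^{|y|}-1)$. Hence

$$\int w(|\omega|)\,\rho(d\omega)=(1+o(1))\,W\qquad\text{as }T,\xi\to0.\tag{D6}$$

**Energy balance.** The rotating-frame Hamiltonian is conserved. The qubit and interaction energies stay bounded, since each Heisenberg bath field differs from the free one by an integrable kernel convolved with $\sigma_x$. The two bath currents, each given by Eq. (4) with its own spectrum, therefore cancel in the long-time mean. Writing $\lambda^2j$ for the limit of $Q/t$,

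$$j=\int w\,d\rho=\kappa\int_0^\infty\omega G\,\big[(1+\nu)\rho(-d\omega)-\nu\rho(d\omega)\big].$$

We have $j\le W$ and $\nu_0=O(T^{s+2})=o(W)$. So for small $T$,

$$\mathcal E\equiv\int_0^\infty\omega G\,\rho(-d\omega)\le2W/\kappa.$$

On the other hand, the definition of $w$ gives

$$j=\int w(|\omega|)\,\rho(d\omega)-\int_0^\infty\omega G\,(2n+1)\,\rho(-d\omega).$$

Split the last integral at $\omega=\delta T$, with $\delta<1$, and use $n\le T/\omega$. It is at most $C\delta^sW+(1+2/\delta)\mathcal E$, where this $C$ does not depend on $\kappa$. With Eq. (D6),

$$j/W\ge1-o(1)-C\delta^s-2(1+2/\delta)/\kappa.$$

Choose $\delta$ small, then $\kappa$ large, and then $\mu$ and $T$ small. This proves Eq. (11). ∎
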